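\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Wild kernels and homotopy types]{Wild kernels and the homotopy type of the K-theory of global fields}
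\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19F27, 19D50, 11R23, 55P15}
\keywords{K-theory, global field, wild kernel, Iwasawa module, homotopy type}

\begin{abstract}
We classify the K-theory spaces $BGL(F)^+$ of global fields up to homotopy, after localization at a prime $l\neq\operatorname{char}F$ (with a restriction when $l=2$). A complete invariant consists of the signature, the image of the cyclotomic character, and the Iwasawa module formed by the wild kernels in the cyclotomic tower. For function fields this gives the integral classification, in terms of Tate modules of Jacobians. The integral K-theory spectrum of a number field is more rigid: without any multiplicative structure, it determines every field of degree $d\geq 3$ with Galois group $S_d$. For odd $l$ we also decide when $BSL(\cO_F)^+$ is an $l$-local retract of $BSL(F)^+$ via the natural map.
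\end{abstract}

\maketitle

\section{Introduction}

Fix a global field $F$ and a prime $l$ invertible in $F$. Put $F_\infty=F(\mu_{l^\infty})$ and regard $G=\Gal(F_\infty/F)$ as an open subgroup of $\Z_l^\times$. For $l=2$ we require $-1\notin G$; this holds if $\mu_4\subset F$ or $\operatorname{char}F>0$. We ask when two global fields have the same algebraic K-theory as a homotopy type. The answer is given by their wild kernels.

\medskip

Building on work of Bass, Moore, Tate and Schneider \cite{Sch}, Banaszak \cite{Ba} showed that the subgroup $D(n)_l$ of divisible elements of $K_{2n}(F)_l$ is the wild kernel, and that it sits in a Moore exact sequence (assuming $\mu_4\subset F$ if $l=2$). So each wild kernel is an invariant of one K-group. These finite groups are specializations of a single Iwasawa module. Let $X$ be the Galois group of the maximal abelian pro-$l$ extension of $F_\infty$ in which all places split completely. Then
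\begin{equation}\label{wild}
D(n)_l\cong X(n)_G \qquad (n\geq1),
\end{equation}
and $X(n)$ is the inverse limit of the wild kernels of the finite layers of $F_\infty/F$.

The closest earlier work on homotopy types is that of Dwyer and Mitchell \cite{DM1}, \cite{DM2}. They described the completed K-theory spectra of the rings $\cO_F[1/l]$, and of curves over finite fields, by finitely generated Iwasawa modules. For the field itself the relevant module is the Pontryagin dual $Y$ of $F_\infty^\times\otimes\Q_l/\Z_l$. It is not finitely generated, and its presentation involves the decomposition group and the ideal class of every prime in every layer. We show that its isomorphism class retains none of this information about individual primes. A similar phenomenon for the profinite group $G_F^{ab}$ is known from the work of Kubota \cite{Ku}, Angelakis and Stevenhagen \cite{AS}, and de Smit and Solomatin \cite{SS}. Our treatment of finitely generated modules follows Jannsen \cite{Ja1}, \cite{Ja2}. The passage from modules to spectra follows ideas of Bousfield \cite{Bo1} and of Dwyer and Mitchell.

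\medskip

The paper is arranged as follows. Section 2 fixes notation and states the results that we quote. In Section 3 we determine $Y$ as a module over $\Lambda=\Z_l[[G]]$. The signature of a function field is taken to be $(0,0)$, and $U$ always runs over the open subgroups of $G$.

\begin{theorem}\label{A}
Let $\Pi\subset Y$ be the closure of $\bigcup_U Y^U$, and put $Z=Y/\Pi$.
\begin{enumerate}
\item $\Pi\cong\prod_U\Z_l[G/U]^{\mathbb N}$. The module $Z$ is finitely generated, has projective dimension at most one, and $\Ext^1_\Lambda(Z,\Lambda)\cong X$.
\item If $0\to\Lambda^r\xrightarrow{a}Q\to Z\to0$ is a projective resolution, then
\[
Y\cong\Pi\times\coker\Bigl(\Lambda^r\longrightarrow Q\times\prod_U\Z_l[G/U]^r\Bigr),
\]
where the map consists of $a$ and the natural projections.
\item For fixed $G$, the isomorphism class of $Y$ determines, and is determined by, the signature of $F$ and the isomorphism class of $X$.
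\end{enumerate}
\end{theorem}

In Section 4 we prove the main result.

\begin{theorem}\label{B}
Let $F$ and $F'$ be global fields satisfying our assumptions at $l$. The following conditions are equivalent:
\begin{enumerate}
\item $F$ and $F'$ have the same signature, $G=G'$, and $X\cong X'$ as $\Lambda$-modules;
\item $BSL(F)^+_{(l)}$ and $BSL(F')^+_{(l)}$ are equivalent as infinite loop spaces;
\item the spaces $BGL(F)^+_{(l)}$ and $BGL(F')^+_{(l)}$ are homotopy equivalent;
\item the $l$-completions of $BGL(F)^+$ and $BGL(F')^+$ are homotopy equivalent;
\item the spectra $L_{K(1)}K(F)$ and $L_{K(1)}K(F')$ are equivalent.
\end{enumerate}
\end{theorem}

In particular the homology $H_*(GL(F),\Z_{(l)})$ depends only on the data in (1). The K-groups alone do not determine the homotopy type (Example \ref{ex7}). For function fields no localization is needed.

\begin{corollary}\label{C}
Let $F$, $F'$ be function fields with constant fields $\F_q$, $\F_{q'}$ and Jacobians $J$, $J'$. Then $BGL(F)^+\simeq BGL(F')^+$ if and only if $q=q'$ and, for each $l\nmid q$, the coinvariants of $T_lJ$ and $T_lJ'$ under $\Gal(\overline{\F}_q/\F_q(\mu_{l^\infty}))$ are isomorphic Galois modules. In that case $J$ and $J'$ are isogenous.
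\end{corollary}

The spectrum $K(F)$ also records how $K_1(F)$ is attached to the higher K-groups. In Section 5 we show that this extra datum is enough to recover a generic number field.

\begin{theorem}\label{D}
Let $F$ be a number field of degree $d\geq3$ whose Galois closure has group $S_d$. If $F'$ is a global field and $K(F)\simeq K(F')$ as spectra, then $F\cong F'$.
\end{theorem}

In Section 6 we turn to the obstructions, found in \cite[\S4.2]{Ba}, to embedding the homology of linear groups over $\cO_F$ in that over $F$. We determine when no obstruction occurs in any degree.

\begin{theorem}\label{E}
Let $l$ be odd. The following conditions are equivalent:
\begin{enumerate}
\item $\Pic(\cO_E[1/l])$ has order prime to $l$ for every finite layer $E$ of $F_\infty/F$;
\item $BSL(\cO_F)^+_{(l)}\to BSL(F)^+_{(l)}$ has a left inverse as an infinite loop map;
\item $H_j(SL(\cO_F),\Z/l^k)\to H_j(SL(F),\Z/l^k)$ is injective for all $j$ and $k$;
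\item these maps are injective for $j\leq 2l-2$ and all $k$.
\end{enumerate}
For $F=\Q$ they hold if and only if $l$ is regular.
\end{theorem}

We do not obtain an integral classification for all number fields. Nor do we prove new cases of the conjectures of Schneider or Kummer--Vandiver, which concern $X$; see Remark \ref{conj}.

\section{Notation and quoted results}

\subsection{Notation}
\begin{enumerate}
\item $W=\Q_l/\Z_l$, and $A_l$ is the $l$-primary torsion of an abelian group $A$.
\item $\cO_F$ is the integral closure in $F$ of $\Z$ or of $\F_p[t]$. The letter $S$ denotes a finite set of places containing those above $l$ and $\infty$. Its nonarchimedean part is $S_f$, and $\cO_S$ is the ring of $S$-integers.
\item $R$ denotes $F$ or $\cO_S$, and $R_\infty=R[\mu_{l^\infty}]\subset F_\infty$.
\item $\kappa:G\to\Z_l^\times$ is the cyclotomic character. By our assumption $G=\Delta\times\Gamma$ with $\Gamma\cong\Z_l$ and $|\Delta|$ dividing $l-1$. We fix a topological generator $\gamma$ of $G$. The ring $\Lambda$ is a product of $|\Delta|$ copies of $\Z_l[[T]]$.
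\item A \emph{layer} is a field $E=F_\infty^U$. We put $\omega_U=\gamma^{[G:U]}-1$ and $P_U=\Z_l[G/U]=\Lambda/\omega_U$.
\item $t_n=\kappa(\gamma)^n\gamma-1$. Thus $\Lambda/t_n\cong\Z_l$, and $A(n)^G$ is the kernel of $t_n$ on $A$.
\item $G_v$ is the decomposition group of a nonarchimedean place $v$, and $P_v=P_{G_v}$. Each $G_v$ is open. By Chebotarev's theorem each $U$ equals $G_v$ for infinitely many $v$.
\item $N_R=H^1(R_\infty,W(1))$. We write $N=N_F=F_\infty^\times\otimes W$ and $N_S=N_{\cO_S}$. Their Pontryagin duals are $Y$ and $Y_S$, with $\Lambda$ acting by $(\lambda y)(x)=y(\lambda x)$. Maps of compact modules are understood to be continuous.
\item $M^*=\Hom_\Lambda(M,\Lambda)$ and $M^\dagger=\Ext^1_\Lambda(M,\Lambda)$.
\item $d_n=r_2$ for odd $n$ and $d_n=r_1+r_2$ for even $n$, where $(r_1,r_2)$ is the signature.
\item $\cB(R)=(\tau_{\geq2}K(R))_{(l)}$, a spectrum whose infinite loop space is $BSL(R)^+_{(l)}$.
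\item $\cT(A)$ is the smash product of $L_{K(1)}K(A)$ with the Moore spectrum of $W$. The spectrum $KU$ is $l$-completed.
\end{enumerate}

\subsection{Cohomology}
The rings $R$ have $l$-cohomological dimension at most two. The Picard group of $R_\infty$ is torsion, and its Brauer group has no $l$-torsion. Hence $H^2(R_\infty,W(1))=0$. Dualizing the localization sequence gives an exact sequence
\begin{equation}\label{loc}
0\to\prod_{v\notin S}P_v\to Y\to Y_S\to0,\qquad\text{and}\qquad Y=\varprojlim_S Y_S .
\end{equation}

\subsection{K-theory}\label{quoted}
We use the following results.

\smallskip
(a) For $n\geq1$ the group $K_{2n}(\cO_S)$ is finite, and $K_{2n}(F)$ is an extension of $\bigoplus_{v\notin S}K_{2n-1}(k_v)$ by it. The group $K_{2n+1}(\cO_S)=K_{2n+1}(F)$ is finitely generated of rank $d_n$. In characteristic $p$ none of these groups has $p$-torsion. These are theorems of Borel, Harder, Quillen and Soul\'e; see \cite[V.6, VI.6, VI.8]{We}.

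(b) The functor $\cT$ satisfies \'etale hyperdescent on the rings considered here, with spectral sequence $H^s(A,W(t))\Rightarrow\pi_{2t-s}\cT(A)$ \cite{Th}, \cite{CM}. The Quillen--Lichtenbaum conjecture, which follows from the theorem of Rost and Voevodsky, gives $K_j(R;W)\cong\pi_j\cT(R)$ for $j\geq2$ and $K_{2n}(\cO_S)_l\cong H^2(\cO_S,\Z_l(n+1))$ for $n\geq 1$ \cite{CM}, \cite{We}.

(c) For a commutative ring $A$ there is a natural $\Z_l^\times$-equivariant equivalence of $E_\infty$-rings
\[
L_{K(1)}\bigl(K(A)\wedge KU\bigr)\simeq L_{K(1)}K\bigl(A\otimes_\Z\Z[\mu_{l^\infty}]\bigr),
\]
where the action on the left is by Adams operations \cite[Theorem 1.4]{BCM}.

(d) For any spectrum $\mathcal X$, the spectrum $L_{K(1)}\mathcal X$ depends only on the pointed homotopy type of the space $\Omega^\infty\mathcal X$ \cite{Bo2}.

\begin{lemma}\label{top}
Put $m=[\Z_l^\times:G]$.
\begin{enumerate}
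\item $\cT(R_\infty)$ is a $KU$-module with a semilinear action of $G$. Its homotopy groups are $\pi_{2n}=W(n)$ and $\pi_{2n+1}=N_R(n)$.
\item There is a fibre sequence $\cT(R)\to\cT(R_\infty)\xrightarrow{\gamma-1}\cT(R_\infty)$.
\item For $n\geq1$ we have $\pi_{2n+1}\cT(R)=N_R(n)^G$, and an exact sequence
\[
0\to K_{2n+1}(R)\otimes W\to N_R(n)^G\to K_{2n}(R)_l\to0 .
\]
\item $G$ is the kernel of the action of $\Z_l^\times$ on $KU_0\cT(F)$, and $KU_1\cT(F)\cong N^m$ as a $G$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R\otimes\Z[\mu_{l^\infty}]$ is a product of copies of $R_\infty$, permuted simply transitively by $\Z_l^\times/G$. So (1) and (4) follow from (b), (c) and the vanishing of $H^2(R_\infty,W(1))$. Part (2) is descent along $R_\infty/R$, because the cohomology of a discrete $l$-primary $G$-module is computed by the map $\gamma-1$. This map is onto on $W(n+1)$. Hence (3) follows from (2), (b) and the Bockstein sequence.
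\end{proof}

For $n\geq1$ put
\[
V_n=K_{2n+1}(F)\otimes\Q,\qquad \widehat V_n=\Hom(\Q,N_R(n)^G).
\]
By (a), $K_{2n}(R)_l$ has no nonzero divisible subgroup. Therefore Lemma \ref{top}(3) gives
\begin{equation}\label{V}
\widehat V_n=V_n\otimes_\Q\Q_l ,
\end{equation}
independently of $R$. This space has dimension $d_n$.

\section{Galois cohomology in the cyclotomic tower}

\subsection{The Moore sequence in the limit}

\begin{lemma}\label{alg}
Let $M$ be a finitely generated $\Lambda$-module of projective dimension at most one, and let $P$ be a finite direct sum of modules $P_U$. Then $P^\dagger\cong P$, there is a natural isomorphism $\Ext^1(M,P_U)\cong M^\dagger/\omega_U$, and $f\mapsto f^\dagger$ is a bijection
\[
\Hom(P,M)\to\Hom(M^\dagger,P^\dagger).
\]
\end{lemma}

\begin{proof}
Take a projective resolution $0\to Q_1\xrightarrow{a}Q_0\to M\to0$, so that $M^\dagger=\coker a^*$. The first two statements are immediate, since $\omega_U$ is not a zero divisor. A map $P_U\to M$ is given by a pair $(q_1,q_0)$ with $aq_1=\omega_Uq_0$, modulo the pairs $(\omega_Uq,aq)$. This is the same as an element of the kernel of $Q_1/\omega_U\to Q_0/\omega_U$. That in turn is the same as a map $Q_1^*\to\Lambda/\omega_U$ vanishing on the image of $a^*$, and this map induces $f^\dagger$.
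\end{proof}

For a layer $E$, Kummer theory and class field theory give the exact sequence
\begin{equation}\label{finite}
0\to\Pic(\cO_{E,S})_l\to H^2(\cO_{E,S},\Z_l(1))\to\bigoplus_{w\mid S_f}\Z_l\to\Z_l\to0 .
\end{equation}
Put $H_S=\varprojlim_EH^2(\cO_{E,S},\Z_l(1))$, the limit being taken along corestrictions. The limit of the groups $\Pic(\cO_{E,S})_l$ is $X$ for every $S$, because the residue fields of $F_\infty$ away from $l$ have no cyclic extension of degree $l$. We obtain
\begin{equation}\label{moore}
0\to X\to H_S\to\bigoplus_{v\in S_f}P_v\to\Z_l\to0 .
\end{equation}
Since the cohomological dimension is at most two,
\[
H_S/\omega_U=H^2(\cO_{E,S},\Z_l(1))\quad(E=F_\infty^U),\qquad H_S(n)_G=H^2(\cO_S,\Z_l(n+1)).
\]
For $n\neq0$ the element $t_n$ is injective on the last two terms of \eqref{moore}. So twisting \eqref{moore} by $n\geq 1$ and taking coinvariants yields the Moore sequence of \cite[Theorem 1.1]{Ba}, with first term $X(n)_G$. This is Schneider's formula \eqref{wild}.

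\begin{proposition}\label{adj}
\begin{enumerate}
\item $Y_S$ is finitely generated of projective dimension at most one, and $Y_S^\dagger\cong H_S$ naturally in $S$.
\item For each $U$ we have $X\subset\omega_UH_S$ for all sufficiently large $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is a case of Jannsen's spectral sequence \cite{Ja2}. We recall the argument, which works in any characteristic. By Shapiro's lemma and \cite[Proposition 1.6.5]{FK} there is a perfect complex $C$ of $\Lambda$-modules, natural in $S$, such that $C\otimes^LP_U$ computes $H^*(\cO_{E,S},\Z_l(1))$ for $E=F_\infty^U$. In particular $H^2(C)=H_S$ and $H^3(C)=0$.

The module $\varinjlim_U P_U\otimes W$ is the Pontryagin dual of $\Lambda$. Its tensor product with $C$ computes $H^*(R_\infty,W(1))$ for $R=\cO_S$. Hence the dual complex $C^*$ has homology
\[
H_0=\Lambda/(\gamma-\kappa(\gamma)),\qquad H_1=Y_S,\qquad H_q=0\quad(q\geq2).
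\]
Consider the spectral sequence $\Ext^p(H_q,\Lambda)\Rightarrow H^{p+q}(C)$. The row $q=0$ is concentrated in $p=1$. So $Y_S^\dagger=H^2(C)$ and $\Ext^2(Y_S,\Lambda)=H^3(C)=0$. As $\Lambda$ is regular of dimension two, (1) follows.

The image of $X$ in $H_S/\omega_U$ lies in $\Pic(\cO_{E,S})_l$, which vanishes for large $S$. This proves (2).
\end{proof}

\subsection{The finitely generated quotient}

\begin{proof}[Proof of Theorem \ref{A}(1)]
Fix a place $v_0$ with $G_{v_0}=G$, and consider only sets $S$ containing it. Put $\Pi_S=\bigoplus_{v\in S_f\setminus\{v_0\}}P_v$. Since $P_{v_0}=\Z_l$, the sequence \eqref{moore} gives a surjection $H_S\to\Pi_S\cong\Pi_S^\dagger$ with kernel $X$. By Lemma \ref{alg} it equals $i_S^\dagger$ for a unique map $i_S:\Pi_S\to Y_S$. By uniqueness, the $i_S$ commute with the projections $\Pi_{S'}\to\Pi_S$ and $Y_{S'}\to Y_S$ for $S\subset S'$.

Over a discrete valuation ring $A$, the functor $\Ext^1_A(-,A)$ depends only on the torsion submodule of a finitely generated module, and it is an exact duality on torsion modules. As $i_S^\dagger$ is onto, $i_S$ is injective at every prime of height one. Its kernel is therefore finite, hence zero because $\Pi_S$ is $\Z_l$-free. Put $Z_S=\coker i_S$. From the exact sequence
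\[
0\to Z_S^\dagger\to H_S\to\Pi_S^\dagger\to\Ext^2(Z_S,\Lambda)\to0
\]
we see that $Z_S$ has projective dimension at most one and that $Z_S^\dagger=X$.

The map $Z_{S'}\to Z_S$ is onto, and its kernel $M$ is torsion by \eqref{loc}. The induced map $Z_S^\dagger\to Z_{S'}^\dagger$ is the identity of $X$. It follows that $\Ext^j(M,\Lambda)=0$ for all $j$, so $M=0$. Write $Z$ for the common module $Z_S$. Passing to the limit gives
\begin{equation}\label{ext}
0\to\prod_{v\neq v_0}P_v\to Y\to Z\to0 .
\end{equation}
Each $P_U$ occurs countably infinitely often in the product.

It remains to identify this product with $\Pi$. The direct sum of the $P_v$ is dense in it and lies in $\bigcup_UY^U$. Conversely let $y\in Y^U$, and choose $S$ as in Proposition \ref{adj}(2). The image of $y$ in $Y_S$ defines a map $f:P_U\to Y_S$. The map $f^\dagger:H_S\to P_U^\dagger$ kills $\omega_UH_S\supset X$, so it factors through $i_S^\dagger$. By Lemma \ref{alg}, $f$ factors through $i_S$. Thus $y$ maps to zero in $Z$.
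\end{proof}

\begin{lemma}\label{rank}
\begin{enumerate}
\item For $n\geq1$ we have $\widehat V_n=\Hom_{\Z_l}(Z/t_n,\Q_l)$, and the localization of $Z$ at the prime $(t_n)$ is free of rank $d_n$.
\item For fixed $G$, the isomorphism class of $Z$ determines, and is determined by, the signature and the isomorphism class of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By duality $\widehat V_n$ is the space of continuous homomorphisms $Y/t_n\to\Q_l$. These vanish on the image of $\Pi$, because each $P_v/t_n$ is finite. This gives the first claim, and $(Z/t_n)\otimes\Q$ has dimension $d_n$ by \eqref{V}.

If $r_1>0$ then $-1\in G$, so $|\Delta|$ is even. Hence $d_n$ depends only on $n$ modulo $|\Delta|$. As $n$ runs through one residue class, the ideals $(t_n)$ are distinct primes of height one on the same factor of $\Lambda$. The module $Z$ is free at all but finitely many of them, so its rank on that factor is $d_n$. Its localization at each $(t_n)$ then has rank $d_n$ and $d_n$ generators, and is free.

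(2) The module $Z$ determines $X=Z^\dagger$, and it determines $d_1$ and $d_2$. For the converse we work over one local factor of $\Lambda$. The dual of a free resolution of $Z$ of length one is a free presentation of $X$. Every such presentation is the direct sum of the minimal presentation, an isomorphism of free modules, and a map from a free module to $0$. Dualizing again, $Z$ is the direct sum of a module depending only on $X$ and a free module. The rank of the free module is fixed by (1).
\end{proof}

\subsection{A normal form}
We now show that the extension \eqref{ext} carries no further invariant.

\begin{proof}[Proof of Theorem \ref{A}(2) and (3)]
Fix the resolution $a:\Lambda^r\to Q$. By a \emph{family} we mean a countable collection $e=(e_i:\Lambda^r\to P_{U_i})_{i\in I}$ of homomorphisms. Put
\[
Y(e)=\coker\Bigl((a,e):\Lambda^r\to Q\times\prod_{i\in I}P_{U_i}\Bigr).
\]
Say that $h:\Lambda^r\to P_U$ \emph{depends on} $I_0\subset I$ if
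\[
h=b\circ a+\sum_{i\in I_0}c_i\circ e_i
\]
for homomorphisms $b:Q\to P_U$ and $c_i:P_{U_i}\to P_U$, almost all $c_i$ being zero. Call $e$ \emph{full} if every such $h$, for every $U$, depends on $I$.

\smallskip
\emph{Step 1. If $e$ is full and $e'=(e'_j)_{j\in J}$ is any family, then $Y(e\sqcup e')\cong Y(e)\times\prod_jP_{U_j}$.}
Write $e'_j=b_ja+\sum_ic_{ji}e_i$. The formula
\[
\bigl(x,(y_i),(y'_j)\bigr)\mapsto\Bigl(x,(y_i),\bigl(y'_j-b_jx-\sum_ic_{ji}y_i\bigr)\Bigr)
\]
defines a continuous automorphism, since each sum is finite. It carries the map $(a,e,e')$ to $(a,e,0)$.

By Theorem \ref{A}(1), $\Pi\times\prod_jP_{U_j}\cong\Pi$. Hence any two full families satisfy
\begin{equation}\label{stable}
Y(e)\times\Pi\cong Y(e\sqcup e')\times\Pi\cong Y(e')\times\Pi .
\end{equation}

\emph{Step 2. $Y\cong Y(e)$ for a full family indexed by the places $v\neq v_0$.}
Lift $Q\to Z$ to $s:Q\to Y$. Let $e_v$ be the components of $-sa:\Lambda^r\to\prod_{v\neq v_0}P_v$. Then $(x,y)\mapsto sx+y$ induces $Y(e)\cong Y$.

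Given $U$, choose $S$ as in Proposition \ref{adj}(2). The map $\Ext^1(Z,P_U)\to\Ext^1(Y_S,P_U)$ is the map $X/\omega_U\to H_S/\omega_U$, which is zero. So the connecting map
\[
\Hom(\Pi_S,P_U)\to\Ext^1(Z,P_U)=\Hom(\Lambda^r,P_U)/\Hom(Q,P_U)\,a
\]
is onto. Up to sign it sends $(c_v)$ to $\sum c_ve_v$. Thus $e$ is full.

\smallskip
\emph{Step 3. One can delete infinitely many places with each decomposition group and keep a full family.}
List the open subgroups as $U_1,U_2,\dots$, each one infinitely often. We choose distinct places $v_j\neq v_0$ with $G_{v_j}=U_j$, and finite sets of indices $I_1\subset I_2\subset\cdots$, such that $v_1,\dots,v_j\notin I_j$ and every map $\Lambda^r\to P_{U_j}$ depends on $I_j$.

Suppose this is done up to $j-1$. Each $e_{v_i}$ with $i<j$ depends on $I_{j-1}$. So the family remains full after $v_1,\dots,v_{j-1}$ are deleted. As $\Hom(\Lambda^r,P_{U_j})$ is finitely generated, all its elements depend on a finite set $I_j\supset I_{j-1}$ avoiding these places. Now take for $v_j$ any new place outside $I_j$ with decomposition group $U_j$.

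Delete all the $v_j$. The remaining family $e^0$ contains every $I_j$, so it is full.

\smallskip
By Steps 1 to 3 we have $Y\cong Y(e^0)\times\Pi$. The coordinate projections $\Lambda^r\to P_U$, taken for all $U$, also form a full family. So (2) follows from \eqref{stable}. By (1) and (2), the modules $Y$ and $Z$ determine each other. Part (3) now follows from Lemma \ref{rank}(2).
\end{proof}

\section{The homotopy type of the K-theory space}

\subsection{Rational structures}
The module $N$ controls K-theory with torsion coefficients. To pass to the localization we must also match the rational subspaces $V_n\subset\widehat V_n$, for all $n$ at once.

\begin{lemma}\label{rat}
For each $n\geq1$ let $V_n'\subset\widehat V_n$ be a $\Q$-subspace with $V_n'\otimes\Q_l=\widehat V_n$. Then there is a $\Lambda$-automorphism of $N$ carrying $V_n$ onto $V_n'$ for every $n$.
\end{lemma}

\begin{proof}
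Let $s:Q\to Y$ be as in Step 2 above. Let $\cE$ be the set of endomorphisms of $N$ dual to the composites
\[
Y\to Z\xrightarrow{u}Q\xrightarrow{s}Y,\qquad u\in\Hom(Z,Q).
\]
It is a finitely generated $\Lambda$-module, closed under composition. It is $l$-adically complete, so the geometric series shows that $1+l\cE$ is a group of automorphisms.

By Lemma \ref{rank}(1), $Z$ is free at $(t_n)$. Hence $\Hom(Z,Q)\to\End(Z)$ is onto at this prime, and the image of $\cE$ in $\End(\widehat V_n)$ is a lattice of full rank. For $j\neq n$ the element $t_j$ acts on $\widehat V_n$ by the nonzero scalar $\kappa(\gamma)^{j-n}-1$. Therefore the set
\[
\mathcal A_n=1+l^nt_1\cdots t_{n-1}\cE
\]
acts trivially on $\widehat V_1,\dots,\widehat V_{n-1}$ and maps onto a neighbourhood of $1$ in $GL(\widehat V_n)$.

The elements of $GL(\widehat V_n)$ carrying one rational structure onto another form a coset of $GL_{d_n}(\Q)$, and this coset is dense. So we can choose $g_n\in\mathcal A_n$ inductively with $g_n\cdots g_1V_n=V_n'$. The products $g_n\cdots g_1$ converge in $1+l\cE$. The limit differs from $g_n\cdots g_1$ by an element of $t_n\cE$, so it carries $V_n$ onto $V_n'$.
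\end{proof}

\subsection{Realizing module maps}
Since $K_2(R)$ is torsion, \S\ref{quoted}(b) identifies the smash product of $\cB(R)$ and the Moore spectrum of $W$ with $\tau_{\geq3}\cT(R)$. Thus there is a natural fibre sequence
\begin{equation}\label{fib}
\cB(R)\to\cB(R)_\Q\xrightarrow{\partial}\tau_{\geq3}\cT(R).
\end{equation}
The middle term is the wedge of the Moore spectra of the groups $V_n$, placed in degrees $2n+1$. On $\pi_{2n+1}$ the map $\partial$ is the inclusion $V_n\subset\widehat V_n$ followed by evaluation at $1\in\Q$.

\begin{proposition}\label{real}
Let $R$ and $R'$ be attached to fields with the same group $G$. Let $\theta:N_R\to N_{R'}$ be a $\Lambda$-homomorphism with $\theta(V_n)\subset V_n'$ for all $n\geq1$. Then there are maps
\[
f:\cT(R_\infty)\to\cT(R'_\infty),\qquad \rho:\cT(R)\to\cT(R'),\qquad \sigma:\cB(R)\to\cB(R')
\]
with the following properties. The map $f$ is $KU$-linear, and it induces the identity on $\pi_0=W$ and $\theta$ on $\pi_1$. The triple $(\rho,f,f)$ is a map of the fibre sequences of Lemma \ref{top}(2). The triple $(\sigma,(\theta|_{V_n})_n,\tau_{\geq3}\rho)$ is a map of the fibre sequences \eqref{fib}.
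\end{proposition}

\begin{proof}
The homotopy groups of $\cT(R'_\infty)$ are divisible. So they form an injective graded module over $KU_*=\Z_l[\beta^{\pm1}]$. By the universal coefficient spectral sequence \cite[IV.4.1]{EKMM}, homotopy classes of $KU$-module maps into $\cT(R'_\infty)$ correspond bijectively to $KU_*$-linear maps of homotopy groups. This gives $f$.

The map $\gamma f\gamma^{-1}$ is again $KU$-linear, and it has the same effect as $f$ on $\pi_0$ and $\pi_1$. Hence $\gamma f\simeq f\gamma$, and $f$ induces a map $\rho$ on the fibres of $\gamma-1$. On $\pi_{2n+1}=N_R(n)^G$, for $n\geq 1$, the map $\rho$ is given by $\theta$.

For $n\geq1$ the group $\pi_{2n+2}\cT(R')\cong K_{2n+1}(R')_l$ is finite, so $\Ext(V_n,\pi_{2n+2}\cT(R'))=0$. It follows that a map $\cB(R)_\Q\to\tau_{\geq3}\cT(R')$ is determined up to homotopy by its effect on homotopy groups. Therefore $\rho\,\partial\simeq\partial'\circ(\theta|_{V_n})_n$, and we obtain $\sigma$ on the fibres.
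\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{B}]
(1)$\Rightarrow$(2). Theorem \ref{A}(3) gives an isomorphism $\theta:N\to N'$. By Lemma \ref{rat} we may assume that $\theta(V_n)=V_n'$ for all $n$. In Proposition \ref{real} the map $f$ is then an equivalence. By the five lemma so are $\rho$ and $\sigma$.

(2)$\Rightarrow$(3). As a space, $BGL(F)^+\simeq BSL(F)^+\times BF^\times$. The group $F^\times$ is the product of its finite torsion subgroup and a free abelian group of countably infinite rank. Its $l$-primary torsion is $W(1)^G$. Moreover (2) implies (5), since $L_{K(1)}\cB(F)=L_{K(1)}K(F)$, and then $G=G'$ by Lemma \ref{top}(4). So the second factors agree at $l$.

(3)$\Rightarrow$(4) is clear. The implication (4)$\Rightarrow$(5) follows from \S\ref{quoted}(d), because $L_{K(1)}$ is unchanged by connective covers and by $l$-completion.

(5)$\Rightarrow$(1). The equivalence induces an isomorphism $KU_*\cT(F)\cong KU_*\cT(F')$ commuting with Adams operations. By Lemma \ref{top}(4), $G=G'$ and $Y^m\cong Y'^m$. The definition of $Z$ in Theorem \ref{A} is intrinsic and commutes with finite sums, so $Z^m\cong Z'^m$. The Krull--Schmidt theorem holds for finitely generated $\Lambda$-modules, so $Z\cong Z'$. Now apply Lemma \ref{rank}(2).
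\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
For $l\nmid q$ the group $G$ is topologically generated by $q$. By class field theory $X$ is the limit of the $l$-parts of the groups $J(k)$, where $k$ runs over the finite subfields of $\F_q(\mu_{l^\infty})$ containing $\F_q$. This limit is the module of coinvariants in the statement.

The space $BGL(F)^+$ determines $q$, since its fundamental group has torsion subgroup $\F_q^\times$. So the condition is necessary by Theorem \ref{B}. Conversely, by \S\ref{quoted}(a) the spectrum $\tau_{\geq2}K(F)$ is the wedge of its localizations at the primes $l\nmid q$. Also $F^\times\cong F'^\times$ when $q=q'$. So the condition is sufficient.

Finally, let $P$ be the numerator of the zeta function of $F$. Then $\prod_{l\nmid q}|X(n)_G|=P(q^n)$ for all $n\geq1$. Hence $F$ and $F'$ have the same zeta function, and $J$ and $J'$ are isogenous by Tate's theorem.
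\end{proof}

\begin{example}
Let $l=3$. Let $F$ be imaginary quadratic, with $3$ inert and class number prime to $3$. There are infinitely many such fields \cite{NH}, among them $\Q(i)$ and $\Q(\sqrt{-7})$. By Scholz's reflection theorem the class number of $F(\mu_3)$ is prime to $3$. This field has only one prime above $3$, so $X=0$ by Iwasawa's lemma \cite[Theorem 10.4]{Wa}. Since $G=\Z_3^\times$, all these fields have the same space $BGL(F)^+_{(3)}$.
\end{example}

\begin{example}\label{ex7}
Let $l=3$, and let $F$, $F'$ be the function fields of $y^2=x^3+4$ and $y^2=x^3+1$ over $\F_7$. These curves have $3$ and $12$ points. Their Frobenius polynomials are $x^2-5x+7$ and $x^2+4x+7$, and both are $(x-1)^2$ modulo $3$. So $X$ and $X'$ are the full Tate modules, and they are not isomorphic. Hence $BGL(F)^+_{(3)}\not\simeq BGL(F')^+_{(3)}$.

However, $1-5u+7u^2$ and $1+4u+7u^2$ are both $3$ modulo $9$ whenever $u\equiv1\pmod3$. So $D(n)_3\cong\Z/3$ for both fields and all $n$. By the Moore sequence, $K_{2n}(F)_3/D(n)_3\cong\bigoplus_{v\neq v_0}\Z_3(n)_{G_v}$, and this group depends only on $G$. Ulm's theorem on countable reduced torsion groups now gives $K_{2n}(F)_3\cong K_{2n}(F')_3$. The odd K-groups agree as well. The two spaces therefore have isomorphic homotopy groups.
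\end{example}

\begin{remark}\label{conj}
Schneider's conjecture, recalled in \cite[\S3.3]{Ba}, states that $H^2(\cO_S,\Q_l(n))=0$ for $n\neq1$. By \eqref{moore} this means that $X(n-1)_G$ is finite. The case $n=0$ is Leopoldt's conjecture, and the finiteness of $X_G$ is the Gross--Kuz'min conjecture. By Theorem \ref{B}, each of these statements depends only on the homotopy type of the $l$-completion of $BGL(F)^+$. The same holds for the Iwasawa invariants of $X$.
\end{remark}

\section{Recovering a number field from its K-theory spectrum}

In this section $F$ is a number field and $l$ is odd. Let $\cU_l(F)\subset F^\times$ be the group of elements which are norms from every layer of the cyclotomic $\Z_l$-extension of $F$.

\begin{lemma}\label{norms}
If $\phi:F^\times\to F'^\times$ is induced by an equivalence of spectra $K(F)\simeq K(F')$, then $\phi(\cU_l(F))=\cU_l(F')$.
\end{lemma}

\begin{proof}
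Let $\chi:G\to\Z_l$ be the homomorphism with $\chi(\gamma)=1$. The Hochschild--Serre spectral sequence gives
\[
\operatorname{Br}(F)_l=H^2(F,W(1))\cong H^1(G,N)=N/(\gamma-1)N .
\]
For $x\in F^\times$, the class of $x\otimes l^{-k}$ on the right corresponds up to sign to $\chi\cup(x\otimes l^{-k})$. This is the cyclic algebra $(\chi\bmod l^k,\,x)$. Hence $x\in\cU_l(F)$ if and only if $x\otimes l^{-k}\in(\gamma-1)N$ for all $k$.

By \S\ref{quoted}(c), the Hurewicz map $F^\times\otimes W\to KU_1\cT(F)\cong N^m$ is the natural map on each factor. So the last condition says that the Hurewicz image of each $x\otimes l^{-k}$ lies in the image of $\gamma-1$. Here $\gamma$ acts as an Adams operation, and $G=G'$ by Lemma \ref{top}(4). An equivalence of spectra preserves this condition.
\end{proof}

Let $\widetilde F$ be the Galois closure of $F$, with group $A$ over $\Q$. Let $c\in A$ be a complex conjugation, and let $\Sigma$ be the set of embeddings $F\to\widetilde F$. For $g\in A$ let $M_g$ be the quotient of $\Q[\Sigma]$ by the $A$-submodule generated by the vectors fixed by $g$. Put
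\[
\nu_F(g)=\dim_\Q M_g^{\,c}.
\]
We regard $\nu_F$ as a class function on $G_\Q$. The rank of the group of cyclotomic norms was computed by Jaulent \cite{Jau}; we prove the case that we need.

\begin{lemma}\label{nu}
If $l$ is unramified in $F$, then $\cU_l(F)$ has rank $1+\nu_F(\operatorname{Frob}_l)$.
\end{lemma}

\begin{proof}
By the Hasse norm theorem and local class field theory, $x\in\cU_l(F)$ if and only if $x$ is a unit outside $l$ and, for each $v\mid l$, the norm $N_{F_v/\Q_l}(x)$ is a power of $l$ times a root of unity. In particular $l\in\cU_l(F)$.

Put $\mathcal V=(\cO_{\widetilde F}[1/l]^\times/l^\Z)\otimes\Q$. Sending $x$ to the map $\tau\mapsto\tau x$ identifies $(\cO_F[1/l]^\times/l^\Z)\otimes\Q$ with $\Hom_A(\Q[\Sigma],\mathcal V)$. Embed $\widetilde F$ in $\overline{\Q}_l$, and let $g$ be the corresponding Frobenius element. The local norms of $x$ are the products of the $\tau x$ over the orbits of $g$ in $\Sigma$. The orbit sums span $\Q[\Sigma]^g$. Therefore
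\[
(\cU_l(F)/l^\Z)\otimes\Q=\Hom_A(M_g,\mathcal V).
\]
The Dirichlet--Herbrand unit theorem gives $\mathcal V\oplus\Q^2\cong\Q[A/\langle c\rangle]\oplus\Q[A/\langle g\rangle]$. Since $M_g$ has no nonzero vector fixed by $g$, the space $\Hom_A(M_g,\mathcal V)$ has dimension $\dim M_g^{\,c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Comparing the ranks of $K_3$ and $K_5$ shows that $F'$ is a number field with the same signature as $F$, hence of degree $d$. By Lemmas \ref{norms} and \ref{nu} and Chebotarev's theorem, $\nu_F=\nu_{F'}$ on $G_\Q$.

Since $A=S_d$, the module $\Q[\Sigma]$ is the sum of the trivial module and the irreducible standard module. The latter has no nonzero vector fixed by $g$ exactly when $g$ is a $d$-cycle. So $\nu_F$ equals $r_1+r_2-1>0$ on the $d$-cycles and vanishes elsewhere.

Let $B$ be the image in $S_d$ of $\Gal(\overline\Q/\widetilde F')$, a normal subgroup. As $\nu_F=\nu_{F'}$, multiplication by $B$ preserves the set of $d$-cycles. A nontrivial normal subgroup of $S_d$ is transitive, so each of its cosets contains an element with a fixed point. Hence $B=1$, that is, $\widetilde F\subset\widetilde F'$. Since $[\widetilde F':\Q]\leq d!$, the two Galois closures are equal.

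The action of $S_d$ on the embeddings of $F'$ is thus given by an automorphism of $S_d$. It preserves the $d$-cycles, again because $\nu_F=\nu_{F'}$. Outer automorphisms exist only for $d=6$, and they send $6$-cycles to elements of type $(3,2,1)$. So the automorphism is inner, and $F\cong F'$.
\end{proof}

\begin{remark}
Some hypothesis on $F$ is necessary. There are nonisomorphic number fields whose permutation modules $\Z[\Sigma]$ and $\Z[\Sigma']$ are isomorphic \cite{Pr}. Ranks of bimodules identify $K_0(F\otimes_\Q F')$ with $\Hom_{G_\Q}(\Z[\Sigma],\Z[\Sigma'])$, and the tensor product of bimodules corresponds to composition. So such fields have equivalent K-theory spectra.
\end{remark}

\section{Splitting off the ring of integers}

\begin{proof}[Proof of Theorem \ref{E}]
Let $S$ consist of the places above $l$ and $\infty$, so that $\cO_S=\cO_F[1/l]$. The higher K-groups of a finite field of characteristic $l$ have order prime to $l$. Hence $\cB(\cO_F)\simeq\cB(\cO_S)$.

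\smallskip
(1)$\Rightarrow$(2). Let $v\notin S$, and put $U=G_v$ and $E=F_\infty^U$. The extension $0\to P_v\to Y_{S\cup\{v\}}\to Y_S\to0$ has a class in
\[
\Ext^1(Y_S,P_v)=H_S/\omega_U=H^2(\cO_{E,S},\Z_l(1)).
\]
This class dies when $S$ is replaced by $S\cup\{v\}$. By \eqref{finite} it lies in $\Pic(\cO_{E,S})_l=0$. The module $Y$ is the fibre product of these extensions over $Y_S$, so \eqref{loc} splits. Dually, $N_S\subset N$ has a $\Lambda$-linear retraction $\theta$, and $\theta$ is the identity on each $\widehat V_n$.

Apply Proposition \ref{real} to $\theta$, and precompose $f$, $\rho$ and $\sigma$ with the maps induced by $\cO_S\subset F$. The first composite is the identity on homotopy groups. By the five lemma the other two are equivalences. So $\cB(\cO_S)\to\cB(F)$ has a left inverse.

\smallskip
The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

\smallskip
(4)$\Rightarrow$(1). We use the Hurewicz map, as in \cite[\S4.2]{Ba}. There are no nonzero $l$-local stable cohomology operations of degree between $2$ and $2l-3$. So $\tau_{\leq2l-2}\cB(\cO_S)$ is a product of Eilenberg--MacLane spectra. For $1\leq n\leq l-1$ the Hurewicz map $K_{2n}(\cO_F)_l\to H_{2n}(SL(\cO_F),\Z_{(l)})$ is therefore split injective. By (4), the maps
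\begin{equation}\label{inj}
K_{2n}(\cO_S)/l^k\to K_{2n}(F)/l^k\qquad(1\leq n\leq l-1,\ k\geq1)
\end{equation}
are injective.

Taking $k$ large gives $D(n)_l=0$, so $X(n)_G=0$ by \eqref{wild}. These $n$ cover all residue classes modulo $|\Delta|$, and Nakayama's lemma gives $X=0$.

For $k=1$ the map \eqref{inj} is $H^2(\cO_S,\Z/l(n+1))\to H^2(F,\Z/l(n+1))$. Put $E_0=F(\mu_l)$. By Kummer theory over $E_0$, its kernel is $(\Pic(\cO_{E_0,S})/l)(n)^\Delta$. Letting $n$ vary, we get $\Pic(\cO_{E_0,S})_l=0$. The extension $F_\infty/E_0$ is unramified outside $S$. So some place of $E_0$ above $S$ does not split in its first layer, and the decomposition group of this place is all of $\Gal(F_\infty/E_0)$.

Now let $E\supset E_0$ be a layer, and let $H/E$ be the class field of $\Pic(\cO_{E,S})_l$. Since $X=0$, we have $H\subset F_\infty$. All places above $S$ split in $H/E$, so $H=E$ by the previous paragraph. For an arbitrary layer $E$ the degree $[EE_0:E]$ is prime to $l$, and (1) follows.

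\smallskip
For $F=\Q$ each layer has a single prime above $l$, and this prime is principal. So (1) is equivalent to the regularity of $l$ by \cite[Theorem 10.4]{Wa}.
\end{proof}

\end{document}
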